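# Eigenfunctions and Structure Constants of the $\mathcal N=2$ Lens Space Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalize the lens space index of type $A_{N-1}$ theories of class $\mathcal S$, for all $N$ and $r$, for generic $q,t$, and to all orders in $p$. Once the operators which change the total holonomy are included, the difference operators of the problem have an orthogonal eigenbasis with simple spectrum. We expand the bifundamental hypermultiplet in this basis and identify the coefficients with special values of the eigenfunctions. S-duality and the partial closing of a puncture then determine the lens index of $T_N$ up to one overall constant. At $p=0$ we express the elementary symmetric polynomials in the Cherednik operators as Hall–Littlewood polynomials in the holonomy-changing operators. This gives Bethe equations for the spectrum.

## 1. Introduction

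Supersymmetric indices do not depend on gauge couplings, so dualities become exact equations for them. For theories of class $\mathcal S$ [2] on $S^3\times S^1$ these equations can be solved. The index is diagonal in the eigenfunctions of the elliptic Ruijsenaars–Schneider model, and the coefficients are fixed by closing punctures [3,4]. This gives the index even when no Lagrangian is known.

The index on $S^3/\mathbb Z_r\times S^1$ [5] also depends on discrete holonomies. Razamat and Yamazaki [1] derived the difference operators which act on it. For a surface of genus $g$ with $s$ full punctures they proposed

$$\mathcal I_{g,s}=\sum_\Lambda C_\Lambda^{\,2g-2+s}\prod_{\ell=1}^s\psi_\Lambda(z_\ell,m_\ell).\tag{1.1}$$

Three problems remained. The eigenfunctions $\psi_\Lambda$ were unknown for $p\neq0$. The formula needs a simple spectrum, whereas at $p=0$ their operators were degenerate. Finally, the constants $C_\Lambda$ were not determined.

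Alday, Bullimore and Fluder [6] had found a block-diagonal form for $N=2$, $p=0$, $t=q^r$, with coefficients inferred from series expansions. The Coulomb branch limit was related to the equivariant Verlinde algebra in [7]. More recently, Maruyoshi, Ota and Yamazaki [8] found elementary holonomy-changing defects and their fusion rule for $N=2$. Yamazaki [9] factorized the defect operators for all $N$ into operators of Ruijsenaars type and proved that they commute. For $r=1$, eigenfunctions were constructed by Langmann, Noumi and Shiraishi [10], and Rains and Rosengren [11] showed that they diagonalize the hypermultiplet kernel.

Here we solve the three problems for all $N$ and $r$, in the framework of power series in $p$. To our knowledge they were open for $r>1$. We take the holonomy-changing operators from [8,9], and we adapt the perturbative approach of [10,11]. The new ingredients are:

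- a proof that these operators lift the degeneracy completely;
- an exact formula for the eigenvalues of the hypermultiplet;
- at $p=0$, an identity relating these operators to the Cherednik operators.

All statements about the operators and the hypermultiplet are proved. For $N\geq3$, identifying our trinion with the index of $T_N$ requires the two physical assumptions of Sec. 3. We show that they have exactly one solution up to scale.

Sec. 2 fixes notation and Sec. 3 states the main results. We construct the eigenfunctions in Sec. 4 and the structure constants in Sec. 5. The Macdonald limit is treated in Sec. 6, and Sec. 7 contains final remarks. Two technical arguments are given in the appendices.

## 2. Lens Space Index

Let $N\ge2$ and $r\geq1$. We write $[m]\in\{0,\dots,r-1\}$ for $m$ modulo $r$, and set $(x;q)=\prod_{i\ge0}(1-xq^i)$ and $\theta(x;q)=(x;q)(q/x;q)$. The lens elliptic gamma function is

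$$\gamma(w,m)=\prod_{\substack{j,k\ge0\\ j-k\equiv m\ (r)}}\frac{1-p^{k+1}q^{j+1}/w}{1-wp^jq^k}=\Gamma(wp^{[m]};pq,p^r)\,\Gamma(wq^{r-[m]};pq,q^r).\tag{2.1}$$

It satisfies

$$\gamma(w,m)\gamma(pq/w,-m)=1,\qquad \gamma(qw,m+1)=\theta(wp^{[m]};p^r)\,\gamma(w,m).\tag{2.2}$$

It equals $1/(wq^{[-m]};q^r)$ times a series $1+O(p)$ whose coefficients are Laurent polynomials in $w$. With $\kappa=pq/t$ and $\nu(m)=[m](r-[m])/2r$, define

$$G(w,m)=\kappa^{\nu(m)}\frac{\gamma(w,m)}{\gamma(\kappa w,m)},\qquad \widetilde G(w,m)=\frac{\gamma(w,m)}{\gamma(tw,m)}.$$

A full puncture carries a label $X=(z,m)$, with $z_1\cdots z_N=1$ and $m\in\mathbb Z_r^N$. We put $\bar X=(z^{-1},-m)$ and $X_{ij}=(z_i/z_j,\,m_i-m_j)$. We call $|m|=\sum_im_i$ the flux. The bifundamental hypermultiplet contributes [1,5]

$$\mathcal I_H^{a,d}(X,X')=\delta_{|m|+|m'|,\,d}\prod_{i,j}G(t^{1/2}az_iz'_j,\;m_i+m'_j),\qquad |a|=1,\quad d\in\mathbb Z_r .\tag{2.3}$$

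In [1] all fluxes vanish and $d=0$. A holonomy $m_a$ for $U(1)_a$ amounts to $d=Nm_a$, after shifting each $m_i$ by $m_a$. We allow every flux and every $d$. If $\gcd(N,r)>1$ this includes backgrounds with 't Hooft flux. We return to zero flux in Sec. 5.

The vector multiplet measure is $c_V^{N-1}\prod_{i\ne j}G(X_{ij})^{-1}$, where

$$c_V=\Xi/\gamma(t,0),\qquad \Xi=(p^r;p^r)(q^r;q^r).$$

For each full puncture we divide the index by

$$K(X)=\prod_{i<j}\frac{G(X_{ij})}{\widetilde G(X_{ij})}=\prod_{i<j}\kappa^{\nu(m_i-m_j)}\prod_{i\neq j}\gamma(tz_i/z_j,\,m_i-m_j),\tag{2.4}$$

and mark the resulting reduced index with a hat. Gluing reduced indices is then the symmetric bilinear pairing

$$\langle f,f'\rangle=\frac1{N!}\sum_{m\in\mathbb Z_r^N}\oint\Delta(X)f(X)f'(\bar X),\qquad \Delta=c_V^{N-1}\prod_{i\ne j}\widetilde G(X_{ij})^{-1}.\tag{2.5}$$

Here $\oint$ is the normalized Haar integral over the torus $|z_i|=1$.

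We take $0<|q|,|t|<1$ and fix roots $q^{1/2rN}$ and $t^{1/2r}$. We assume that $q,t$ are **generic**, meaning algebraically independent over $\mathbb Q$. Everything is expanded in $\epsilon=p^{1/2r}$.

Let $V_0$ be the space of $S_N$-invariant functions of $X$ that are Laurent polynomials in $z$ for each $m$, and let $V=V_0((\epsilon))$. Let $V^{(L)}\subset V_0$ be the finite-dimensional subspace containing only monomials $z^\mu$ with $\max_i\mu_i-\min_i\mu_i\le L$.

The pairing is non-degenerate in a strong sense: *a series in $\epsilon$ with continuous invariant coefficients on the torus vanishes if it is orthogonal to $V_0$.* Indeed, $\Delta|_{p=0}$ is nonzero almost everywhere, so Fourier analysis forces the lowest coefficient to vanish.

A reduced index with $s$ full punctures is therefore determined by the $s$-linear form it defines on $V$. We identify the two, and consider forms that are linear over $\mathbb C((\epsilon))$ and $\epsilon$-adically continuous. Kernel expansions such as (3.3) and (3.4) below are equalities of forms. After pairing with elements of $V$, they are finite sums at each order in $\epsilon$.

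## 3. Strategy

Gluing a hypermultiplet to a full puncture adds a simple puncture. It acts by the symmetric operator

$$(Q_{a,d}f)(X)=\big\langle\hat{\mathcal I}_H^{a,d}(X,\cdot\,),f\big\rangle .$$

The Higgsing of a full puncture to a simple one, or to none, is described by the points

$$X_{a,d}=\big(at^{\frac{N-2}2},at^{\frac{N-4}2},\dots,at^{\frac{2-N}2},a^{1-N};\ 0,\dots,0,-d\big),\qquad X_0=X_{t^{1/2},0}=(t^\rho,0),$$

where $\rho_i=\frac{N+1}2-i$.

### 3.1. The Requirements on the Trinion

Following [3], we require two properties of the reduced index $\mathcal T$ of the sphere with three full punctures.

**(S)** A simple puncture can be moved between the legs. That is, for all $a$ and $d$,
$$\mathcal T(Q_{a,d}f,f',f'')=\mathcal T(f,Q_{a,d}f',f'')=\mathcal T(f,f',Q_{a,d}f'').$$

**(H)** For each $a$, setting the third argument of $\mathcal T$ to $X_{a,0}$ gives a scalar multiple of $\hat{\mathcal I}_H^{a,0}$.

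We will see that (S) makes the evaluation in (H) well defined.

### 3.2. The Results

Define

$$S(a,d)=\kappa^{\nu(d)}\,\frac{\gamma(t,0)}{\gamma(t^N,0)}\,\gamma(t^{N/2}a^N,d)\,\gamma(t^{N/2}a^{-N},-d).\tag{3.1}$$

**Result A.** *The space $V$ has an orthogonal $\epsilon$-adic basis $\Phi_\Lambda\in V_0[[p]]$ with $\Phi_\Lambda(X_0)=1$. The norms $n_\Lambda=\langle\Phi_\Lambda,\Phi_\Lambda\rangle$ are invertible in $\mathbb C[[p]]$. This basis diagonalizes the difference operators $D_k$ of (4.1) and the operators $Q_{a,d}$, and each of the two families has simple joint spectrum. Each $\Phi_\Lambda$ converges on any given compact set of $z$ for sufficiently small $|p|$.*

**Result B.** *The eigenvalues of the hypermultiplet are special values of the eigenfunctions:*

$$Q_{a,d}\Phi_\Lambda=S(a,d)\,\Phi_\Lambda(X_{a,d})\,\Phi_\Lambda .\tag{3.2}$$

*Equivalently,*

$$\hat{\mathcal I}_H^{a,d}(X,X')=S(a,d)\sum_\Lambda\frac{\Phi_\Lambda(X)\Phi_\Lambda(X')\Phi_\Lambda(X_{a,d})}{n_\Lambda}.\tag{3.3}$$

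**Result C.** *The solutions of (S) and (H) are exactly*

$$\mathcal T(X,X',X'')=\mathcal N\sum_\Lambda\frac{\Phi_\Lambda(X)\Phi_\Lambda(X')\Phi_\Lambda(X'')}{n_\Lambda},\qquad \mathcal N\in\mathbb C((\epsilon)).\tag{3.4}$$

*They also satisfy the analogue of (H) for every $d$.*

## 4. Difference Operators and Eigenfunctions

### 4.1. The Operators

For $I\subset\{1,\dots,N\}$, let $e_I$ be its indicator vector and put $\tau_IX=(zq^{e_I-|I|/N},\,m+e_I)$. For $1\le k\le N$ define

$$D_kf(X)=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}A(X_{ij})\ f(\tau_IX),\qquad A(w,m)=\frac{\widetilde G(w,m)}{\widetilde G(qw,m+1)}=\frac{\theta(twp^{[m]};p^r)}{\theta(wp^{[m]};p^r)}.\tag{4.1}$$

We need four properties of these operators.

**(a) They commute, and they act in the same way on the two arguments of $\hat{\mathcal I}_H^{a,d}$.**

We recall the reduction to Ruijsenaars' operators, which is the mechanism of [9]. By (2.4), $KD_kK^{-1}$ is (4.1) with $A$ replaced by

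$$\frac{G(w,m)}{G(qw,m+1)}=\kappa^{\frac{2m+1-r}{2r}}\,\frac{\theta(\kappa wp^m;p^r)}{\theta(wp^m;p^r)}.\tag{4.2}$$

This holds for every integer representative $m$. Put $x_i=z_ip^{m_i}$. Up to a common rescaling, $\tau_I$ multiplies $x_i$ by $pq$ for $i\in I$.

The power of $\kappa$ in (4.2) is removed, up to a constant, by conjugation with $\kappa^{\sum_{i<j}(m_i-m_j)^2/2r}$. What remains is the Ruijsenaars operator with nome $p^r$, step $pq$ and coupling $\kappa$. These operators commute [12].

Ruijsenaars' kernel identity (see [11, Sec. 3]) states that

$$\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{\theta(\kappa x_i/x_j;p^r)}{\theta(x_i/x_j;p^r)}\ \prod_{i\in I}\prod_{l=1}^N\frac{\theta(c\,x_ix'_l;p^r)}{\theta(\kappa c\,x_ix'_l;p^r)}\tag{4.3}$$

is symmetric under $x\leftrightarrow x'$. Apply $KD_kK^{-1}$ to the first argument of (2.3), and put $c=t^{1/2}aq^{-k/N}$. The result is (4.3) multiplied by

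$$\delta_{|m|+|m'|+k,\,d}\;\kappa^{-k(|m|+|m'|)/r}\prod_{i,l}G(cz_iz'_l,\,m_i+m'_l)$$

and by a constant. This factor is also symmetric, which proves (a).

**(b) The coefficient of $p^n$ in $D_k$ maps $V^{(L)}$ into $V^{(L+2n)}$.**

At $p=0$ we have

$$A(w,m)=\frac{1-tw}{1-w}\quad(m\equiv0),\qquad A(w,m)=1\quad(m\not\equiv0).\tag{4.4}$$

The coefficient of $p^n$ is (4.4) times a Laurent polynomial of degree at most $n$ in $w^{\pm1}$. The only possible poles are therefore simple poles at $z_i=z_j$ with $m_i=m_j$, and they cancel by $S_N$-invariance.

Now multiply by $v=\prod_{i<j,\,m_i=m_j}(z_i-z_j)$. Each term becomes a polynomial with the same Newton polytope as $v$, times a Laurent polynomial obeying the bound $L+2n$. Newton polytopes add under multiplication, so the bound survives division of the sum by $v$.

**(c) They are symmetric: $\langle D_kf,f'\rangle=\langle f,D_kf'\rangle$.**

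Consider the term labelled by $I$, and a pair $i\in I$, $j\notin I$ with $X_{ij}=(w,m)$. This pair contributes

$$\frac{1}{\widetilde G(qw,m+1)\,\widetilde G(1/w,-m)}$$

to $\Delta\prod A$. Order by order in $p$, this is holomorphic for $1\le|w|\le|q|^{-1}$.

The involution $X\mapsto\overline{\tau_IX}$ preserves $\Delta\prod A$. It turns $f(\tau_IX)f'(\bar X)$ into $f(\bar X)f'(\tau_IX)$. It moves the contour from $|w|=1$ to $|w|=|q|^{-1}$, and we can move it back without crossing a pole. The argument only requires $f$ and $f'$ to be holomorphic near the region $|q|\le|z_i|\le|q|^{-1}$.

**(d) For $f,f'\in V$ we have $\langle Q_{a,d}D_kf,f'\rangle=\langle Q_{a,d}f,D_kf'\rangle$.**

If $|t|<|q|^2$, the kernel $\hat{\mathcal I}_H^{a,d}$ is holomorphic in either argument in the region just described, with the other argument on the torus. Then (d) follows by applying (c), (a) and (c) in turn.

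For $f,f'\in V_0$, each $\epsilon$-coefficient of either side is holomorphic in $t^{1/2r}$ on the punctured unit disc. Hence (d) holds for all $t$, and it extends to $V$ by linearity and continuity.

### 4.2. The Eigenfunctions

First set $p=0$ and $t=1$, so that $D_k=\sum_{|I|=k}\tau_I$. A basis of $V_0$ consists of the $S_N$-averages of

$$\prod_iz_i^{\mu_i}\zeta_i^{m_i},\qquad \mu\in\mathbb Z^N/\mathbb Z(1,\dots,1),\qquad \zeta_i^r=1 .$$

Each average has three properties.

1. Its eigenvalues are the elementary symmetric polynomials $e_k(u)$, with $u_i=\zeta_iq^{\mu_i-|\mu|/N}$. Since $|q|<1$, they determine $(\mu,\zeta)$ up to permutation.
2. Its value at $X_0$ is 1.
3. Its value at $X_{a,d}$ is $\frac1N\sum_ia^{|\mu|-N\mu_i}\zeta_i^{-d}$. As a function of $(a,d)$, this also determines $(\mu,\zeta)$ up to permutation.

We now transfer these properties to generic $t$, still at $p=0$. Work on $V^{(L)}$, which is invariant by (b). Choose a rational combination $\mathbf D$ of the $D_k$ with distinct eigenvalues at $t=1$. Let $\ell_0$ be evaluation at $X_0$. Let $\ell_1$ be a rational combination of evaluations at points $X_{a,d}$, with rational $a\ne0$, which separates the eigenfunctions at $t=1$. Consider:

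- the discriminant of $\mathbf D$;
- the determinant of the covectors $\ell_0\mathbf D^j$, for $0\le j<\dim V^{(L)}$;
- the discriminant of $R(\mathbf D)$, where the polynomial $R$ of degree less than $\dim V^{(L)}$ is defined by $\ell_1=\ell_0R(\mathbf D)$.

These are rational functions of $t^{1/2}$ over $\mathbb Q(q^{1/N})$. They are regular and nonzero at $t^{1/2}=1$, and hence at generic $t$.

The first shows that the spectrum is simple. The second shows that $\ell_0$ vanishes on no eigenvector. The third shows that the ratios $\ell_1/\ell_0$ are distinct on the eigenvectors.

Since $L$ is arbitrary, $V_0$ has a basis of joint eigenfunctions $\Phi^{(0)}_\Lambda$ with simple joint spectrum, such that

$$\Phi_\Lambda^{(0)}(X_0)=1,\qquad\text{and the functions }(a,d)\mapsto\Phi_\Lambda^{(0)}(X_{a,d})\text{ are pairwise distinct.}\tag{4.5}$$

Next we turn on $p$. There are only countably many $\Lambda$. We can therefore choose a complex combination $\mathbf D=\sum_np^n\mathbf D_n$ of the $D_k$ such that the eigenvalues of $\mathbf D_0$ on all of $V_0$ are distinct. We solve

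$$(\mathbf D_0-E_0)\Phi^{(n)}=-\sum_{j=1}^n(\mathbf D_j-E_j)\Phi^{(n-j)}\tag{4.6}$$

recursively, starting from $\Phi^{(0)}=\Phi^{(0)}_\Lambda\in V^{(L)}$. The component along $\Phi^{(0)}_\Lambda$ fixes $E_n$. The other components and the condition $\Phi^{(n)}(X_0)=0$ fix $\Phi^{(n)}$. By (b),

$$\Phi_\Lambda=\sum_np^n\Phi^{(n)}_\Lambda,\qquad \Phi^{(n)}_\Lambda\in V^{(L+2n)}.\tag{4.7}$$

The $\Phi_\Lambda$ form an $\epsilon$-adic basis of $V$ because their leading terms form a basis of $V_0$. Their $\mathbf D$-eigenvalues are distinct. Hence they are joint eigenfunctions by (a) and are orthogonal by (c). Non-degeneracy of the pairing at $p=0$ gives $n_\Lambda|_{p=0}\ne0$.

By (d), $Q_{a,d}\Phi_\Lambda$ is orthogonal to $\Phi_{\Lambda'}$ for every $\Lambda'\ne\Lambda$. Non-degeneracy then gives

$$Q_{a,d}\Phi_\Lambda=\phi_\Lambda(a,d)\,\Phi_\Lambda\tag{4.8}$$

for a scalar series $\phi_\Lambda$. In particular $Q_{a,d}$ preserves $V$, so $Q_{a,d}f$ can be evaluated away from the torus.

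## 5. Structure Constants

The eigenvalue in (4.8) is found by closing one puncture of the hypermultiplet. In Appendix A we prove that, for all $f\in V$,

$$(Q_{a,d}f)(X_0)=S(a,d)\,f(X_{a,d}).\tag{5.1}$$

Taking $f=\Phi_\Lambda$ gives Result B. By (4.5), the eigenvalues (3.2) distinguish all the $\Lambda$. Together with the convergence proof in Appendix B, this completes Result A. As a check, the poles of $S(a,0)$ with $|a|<1$ lie at $a^N=t^{N/2}p^jq^k$ with $j\equiv k$, which are the positions found in [1].

We turn to Result C. Since the $Q_{a,d}$ have simple joint spectrum, (S) holds exactly when $\mathcal T(\Phi_\Lambda,\Phi_{\Lambda'},\Phi_{\Lambda''})$ vanishes for labels that are not all equal. Thus

$$\mathcal T=\sum_\Lambda c_\Lambda\,\Phi_\Lambda\otimes\Phi_\Lambda\otimes\Phi_\Lambda .$$

Pairing two legs with $\Phi_\Lambda$ leaves $c_\Lambda n_\Lambda^2\Phi_\Lambda$ on the third leg. This can be evaluated at $X_{a,0}$, so (H) makes sense.

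The Laurent polynomial $a\mapsto\Phi_\Lambda^{(0)}(X_{a,0})$ is not zero, because it equals 1 at $a=t^{1/2}$. Hence we can choose $a$ on the unit circle with $\Phi_\Lambda(X_{a,0})\neq0$ for every $\Lambda$. Comparing (H) with (3.3) at this $a$ shows that $c_\Lambda n_\Lambda$ is independent of $\Lambda$. Conversely, (3.3) shows that (3.4) satisfies (H) for every $a$ and $d$. This proves Result C.

The constant $\mathcal N$ depends on the normalization of the Higgsing residue. The choice

$$\mathcal N=\prod_{j=2}^N\frac{\gamma(t,0)}{\gamma(t^j,0)}$$

extends the usual one for $r=1$ [3,4]. For $N=2$ it gives $S(a,d)=\mathcal NK(X_{a,d})$. In that case (3.3) says that (3.4) is precisely the reduced index of the free trinion, with all three holonomies turned on.

We now return to the zero-flux setting of [1]. For $\zeta^r=1$, multiplication by $\zeta^{|m|}$ rescales the eigenvalue of $D_k$ by $\zeta^k$. It preserves the pairing and the value at $X_0$. It therefore permutes the $\Phi_\Lambda$, which also shows that (3.4) conserves flux.

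All members of an orbit $[\Lambda]$ have the same zero-flux part $\Phi^\circ_\Lambda$, namely their average. These averages form an orthogonal basis of the zero-flux subspace. Their norms are $n_\Lambda^\circ=n_\Lambda/\#[\Lambda]$, and the restriction of (3.4) to zero flux is $\mathcal N\sum_{[\Lambda]}(\Phi^\circ_\Lambda)^{\otimes3}/n^\circ_\Lambda$.

A surface with $s\geq1$ and $2g-2+s>0$ has $2g-2+s$ trinions and $3g-3+s$ tubes. Gluing gives, in every duality frame,

$$\boxed{\ \mathcal I_{g,s}=\mathcal N^{\,2g-2+s}\sum_{[\Lambda]}(n^\circ_\Lambda)^{g-1}\prod_{\ell=1}^sK(X_\ell)\,\Phi^\circ_\Lambda(X_\ell).\ }\tag{5.2}$$

This is (1.1), with

$$\psi_\Lambda=\frac{K\Phi^\circ_\Lambda}{\sqrt{n^\circ_\Lambda}},\qquad C_\Lambda=\mathcal N\sqrt{n_\Lambda^\circ}.$$

Each simple puncture inserts a factor $S(a,0)\Phi_\Lambda(X_{a,0})$ in the sum. For $g>0$, the sums over internal labels collapse to the label of an external leg, so they raise no question of convergence.

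## 6. Macdonald Limit

In this section $p=0$ and $\hat q=q^r$. We relate the spectrum to Cherednik operators, and then solve the $A_1$ case in closed form.

### 6.1. $A_{N-1}$: Cherednik Operators and Bethe Equations

Let $M$ be the space of Laurent polynomials in $y_1,\dots,y_N$ with $\prod_i y_i=1$. The extended affine Hecke algebra $\mathcal H$ acts on $M$ by

$$T_i=t+\frac{ty_i-y_{i+1}}{y_i-y_{i+1}}(s_i-1),\qquad(\omega F)(y)=F\big(\hat q^{1-\frac1N}y_N,\ \hat q^{-\frac1N}y_1,\dots,\hat q^{-\frac1N}y_{N-1}\big).$$

Here $s_i$ exchanges $y_i$ and $y_{i+1}$, and we put $T_0=\omega T_1\omega^{-1}$. The Cherednik operators are

$$Y_i=t^{-\rho_i}\,T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.$$

We use the following standard facts [16,17].

- The elements $e_k(Y)$ are central in $\mathcal H$.
- We have $M=\bigoplus_\lambda M_\lambda$, summed over dominant weights written with $\sum_i\lambda_i=0$. The space $M_\lambda$ is spanned by the non-symmetric Macdonald polynomials $E_\eta(y;\hat q,t)$ with $\eta\in S_N\lambda$.
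- On $M_\lambda$, $e_k(Y)$ acts as $e_k(\hat q^\lambda t^\rho)$. The symmetric elements of $M_\lambda$ are the multiples of the Macdonald polynomial $P_\lambda(y;\hat q,t)$.
- In any $\mathcal H$-module, if $T_iv=tv$ for $1\le i<N$, then
$$e_k(Y)\,v=t^{-k(N-k)/2}\sum_{\sigma\in S_N/(S_{N-k}\times S_k)}T_\sigma\,\omega^kv .\tag{6.1}$$

Sums over cosets always use the shortest representatives.

Represent the holonomies by points of the alcove

$$\mathcal A=\{m\in\mathbb Z^N:\ m_1\le\dots\le m_N\le m_1+r\}.$$

For $f\in V_0$, set $F_m(y)=f(z,m)$ with $y_i=z_iq^{-m_i+|m|/N}$. Invariance under $S_N$ and periodicity in $m$ become

$$T_iF_m=tF_m\ \ \text{if }m_i=m_{i+1},\qquad \omega F_m=F_{\omega m},\qquad \omega m=(m_2,\dots,m_N,m_1+r).\tag{6.2}$$

This identifies $V_0$ with the families $(F_m)_{m\in\mathcal A}$ obeying (6.2). A central element of $\mathcal H$ acts on $V_0$ by acting on each $F_m$.

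For a symmetric polynomial $h(u)$, let $h(D)$ be the operator obtained by substituting $e_k(u)\mapsto D_k$. We need the Hall–Littlewood polynomials of rectangular shape,

$$\mathsf P_k(u)=P_{(r^k)}(u;t)=\sum_{|I|=k}\ \prod_{i\in I}u_i^r\prod_{i\in I,\,j\notin I}\frac{u_i-tu_j}{u_i-u_j}.$$

**Result D.** *At $p=0$, and in every holonomy sector,*

$$\mathsf P_k(D)=t^{k(N-k)/2}\,e_k(Y),\qquad k=1,\dots,N.\tag{6.3}$$

*Consequently $\Lambda=(\lambda,u)$, where $D_k$ has eigenvalue $e_k(u)$ and the unordered $u_i$ satisfy the Bethe equations*

$$\mathsf P_k(u)=t^{k(N-k)/2}\,e_k(\hat q^\lambda t^\rho).\tag{6.4}$$

*All components of $\Phi^{(0)}_\Lambda$ lie in $M_\lambda$, and the $m=0$ component is $P_\lambda(z)/P_\lambda(t^\rho)$. If the parts of $\lambda$ have multiplicities $n_j$, then $\prod_j\binom{r+n_j-1}{n_j}$ values of $u$ occur. If the parts are distinct, (6.4) has exactly $r^N$ solutions, all simple, and all of them occur.*

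The left side of (6.4) is a classical Ruijsenaars Hamiltonian in which the momentum factors are replaced by $u_i^r$. For $\lambda=0$ the $D_k$ reduce to the periodic $q$-boson Hamiltonians of [13,14]. Our derivation adapts the Hecke algebra approach to such models [15].

Let $\mathcal H$ act also on $\mathcal P=\mathbb C[u_1^{\pm1},\dots,u_N^{\pm1}]$, by

$$T_i=t+\frac{u_i-tu_{i+1}}{u_i-u_{i+1}}(s_i-1),\qquad\omega\,u^m=u^{\omega m}.$$

These $T_i$ are the previous ones with $y=u^{-1}$. The remaining relations, $\omega T_i=T_{i-1}\omega$ for $1<i<N$ and $\omega^2T_1=T_{N-1}\omega^2$, follow by substitution. This action commutes with multiplication by symmetric polynomials.

*Step 1: a solution of (6.2) defines a module map.* Consider the vectors $T_\sigma u^m$, where $m\in\mathcal A$ and $\sigma$ runs over the affine Weyl group modulo the stabilizer of $m$. At $t=1$ they are distinct monomials. Since $t$ is transcendental, they are linearly independent.

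Their span $\mathcal P'$ is therefore the direct sum of the modules induced from the stabilizers, and $\omega$ permutes the summands. Hence (6.2) is exactly the condition for $u^m\mapsto F_m$ to extend to an $\mathcal H$-linear map $\hat F:\mathcal P'\to M$.

*Step 2: $D_k$ corresponds to multiplication by $e_k(u)$.* The usual symmetrizer formula [17] says that, for $F$ invariant under $S_{n-k}\times S_k$,

$$\sum_{\sigma\in S_n/(S_{n-k}\times S_k)}T_\sigma F=\sum_\sigma\sigma\Big[F\prod_{j\le n-k<i\le n}\frac{ty_i-y_j}{y_i-y_j}\Big].\tag{6.5}$$

Suppose first that $m_N-m_1<r$. The shift $\tau_I$ leaves $y$ fixed. Let $W_m\subset S_N$ be the stabilizer of $m$, and group the subsets $I$ in (4.1) into $W_m$-orbits. Each orbit contains exactly one $J$ with $m+e_J\in\mathcal A$. Using (4.4), and applying (6.5) to each block of equal $m_i$, we get

$$(D_kF)_m=\sum_J\ \sum_{\sigma\in W_m/\mathrm{Stab}(J)}T_\sigma F_{m+e_J}.$$

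In $\mathcal P$, the same formula turns the product of the last $k$ variables of a block into $P_{(1^k)}=e_k$ of that block. Hence

$$e_k(u)\,u^m=\sum_J\ \sum_{\sigma\in W_m/\mathrm{Stab}(J)}T_\sigma u^{m+e_J}.$$

Every point of $\mathcal A$ can be brought to one with $m_N-m_1<r$ by a power of $\omega$. Thus $e_k(u)$ preserves $\mathcal P'$, and $D_k$ acts by $\hat F\mapsto\hat F\circ e_k(u)$.

*Step 3: the center acts on $\mathcal P$ by symmetric polynomials.* Extend scalars to the field of symmetric rational functions of $u$. Over this field $\mathcal P$ has dimension $N!$.

At $t=1$, the image of $\mathcal H$ contains the permutations and multiplication by each $u_i^r$. By Galois theory these generate the full matrix algebra. Spanning the full matrix algebra is the non-vanishing of a determinant, so it remains true for transcendental $t$.

Therefore $e_k(Y)$ acts as a scalar, equal to $e_k(Y)\cdot1$. Now $\omega^k1=(u_{N-k+1}\cdots u_N)^r$. By (6.1) and (6.5), the scalar is $t^{-k(N-k)/2}\mathsf P_k(u)$. Since $\hat F$ commutes with $e_k(Y)$, this proves (6.3).

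The eigenvalues $e_k(\hat q^\lambda t^\rho)$ distinguish the weights $\lambda$. So (6.3) gives (6.4) and the statements about the components.

To count the eigenfunctions, note that $\bigoplus_{\mu\le\lambda}M_\mu$ is spanned by the monomials whose dominant weight is at most $\lambda$. Thus the block $\lambda$ has dimension equal to the number of $S_N$-orbits on $S_N\lambda\times\mathbb Z_r^N$. This is the stated product.

Finally, $\mathsf P_k$ has weighted degree $rk$ in $e_1,\dots,e_N$. The $\mathsf P_k$ have no common zero other than the origin at $t=1$, and hence none for transcendental $t$. By Bézout's theorem, (6.4) has $\prod_k(rk/k)=r^N$ solutions counted with multiplicity. When the parts of $\lambda$ are distinct, the $r^N$ distinct eigenvalues exhaust them. This proves Result D.

We can now explain the degeneracy met in [1]. For $d=0$, the eigenvalue (3.2) involves only the $m=0$ component of $\Phi_\Lambda^{(0)}$. It therefore depends on $\lambda$ but not on $u$.

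The residues in $a$ can also be read off. At the pole $a=t^{-1/2}\hat q^{-n/N}$, the point $X_{a,0}$ is a permutation of $\hat q^{\mu}t^\rho$, where $\mu$ is the weight of the one-row diagram $(n)$. Macdonald's symmetry [16, Ch. VI, (6.6)] reads

$$\frac{P_\lambda(\hat q^\mu t^\rho)}{P_\lambda(t^\rho)}=\frac{P_\mu(\hat q^\lambda t^\rho)}{P_\mu(t^\rho)}.$$

The pole at the reciprocal value of $a$ gives the inverse point. Hence, for all $N$,

$$\operatorname*{Res}_{a=(t^{1/2}\hat q^{\,n/N})^{\mp1}}Q_{a,0}\ \propto\ P_{(n)}(Y^{\pm1};\hat q,t).\tag{6.6}$$

Up to inversion of the variables, the case $n=1$ is the relation proposed in [1] and checked there at low rank. We claim no priority for that case. For $n\ge2$, the residue is a one-row Macdonald polynomial in $Y$. It reduces to the Schur polynomial suggested in [1, Appendix C] at $t=q^r$.

### 6.2. $A_1$

Put $x=u_1+u_2$, $e=u_1u_2$ and $\lambda=(\ell/2,-\ell/2)$. Define

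$$U_j=\frac{u_1^{j+1}-u_2^{j+1}}{u_1-u_2},\qquad p_0=1,\qquad p_j=\frac{u_1^j(u_1-tu_2)-u_2^j(u_2-tu_1)}{u_1-u_2}\quad(j\ge1).$$

Both $U_j$ and $p_j$ are monic of degree $j$ in $x$. The Bethe equations are

$$e^r=1,\qquad p_r=h_\ell,\qquad h_\ell=t\hat q^{\ell/2}+\hat q^{-\ell/2}.$$

Let $\hat P=P_\lambda/P_\lambda(t^\rho)$, and let $f_\ell$ equal $\hat P$ at $m=0$ and vanish elsewhere. Then $\langle f_\ell,f_\ell\rangle$ is an ordinary Macdonald norm. We claim that

$$U_{r-1}F_{(k,k+j)}=e^k\big(e^jU_{r-j-1}\hat P+U_{j-1}\,\omega\hat P\big),\qquad 0\le j\le r,\tag{6.7}$$

$$\frac1{n_\Lambda}=\frac1{r\,\langle f_\ell,f_\ell\rangle}\ \operatorname*{Res}_{x=x_\Lambda}\frac{U_{r-1}}{p_r-h_\ell}\,.\tag{6.8}$$

Equation (6.7) is the image under $\hat F$ of $e^k$ times the identity $U_{r-1}u_2^j=e^jU_{r-j-1}+U_{j-1}u_2^r$.

To derive (6.8), expand $f_\ell=\sum_uw_u\Phi^{(0)}_{(\lambda,u)}$. Orthogonality gives $w_u=\langle f_\ell,f_\ell\rangle/n_\Lambda$. Apply $(e^kp_j)(D)$ and take the $m=0$ component. Since $p_j=(1+T_1)u_2^j$ for $j\ge1$, we obtain

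$$\sum_uw_u\,e^kp_j=\delta_{j0}\delta_{k0},\qquad 0\le j,k<r.$$

The functional

$$b\mapsto\frac1r\sum_{e^r=1}\sum_x\operatorname{Res}\frac{b\,U_{r-1}}{p_r-h_\ell}$$

takes the same values on the $e^kp_j$. For $j=0$ this holds because $U_{r-1}$ is monic of degree $r-1$. For $0<j<r$, the identity

$$p_jU_{r-1}=p_rU_{j-1}+(1+t)e^jU_{r-j-1}$$

reduces the numerator to degree at most $r-2$, so the residues sum to zero. The $e^kp_j$ span the quotient ring of the Bethe equations. The two functionals therefore agree, which gives (6.8).

For $\ell>0$ the roots are simple, so (6.8) implies $U_{r-1}\ne0$, and (6.7) determines the eigenfunction. For $\ell=0$ the $F_m$ are constants, with $F_{(k,k)}=e^k$ and $F_{(k,k+j)}=e^kp_j/(1+t)$ for $0<j<r$. With (5.2), these formulas give the $A_1$ Macdonald lens index explicitly for every $r$ and all holonomies.

## 7. Final Remarks

We have shown that the diagonal form (1.1) holds, and that duality and Higgsing fix its structure constants. The recursion (4.6) computes every ingredient to any order in $p$ by finite linear algebra.

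The result has three limitations.

- Our proof of simplicity requires generic $q$ and $t$. It does not cover the Schur line $t=q^r$ of [6].
- The radius of convergence in Result A may depend on $\Lambda$. We have not proved pointwise convergence of the sums over $\Lambda$, and for this reason we exclude surfaces with no full puncture.
- Uniqueness uses (S) for all $d$. When $\gcd(N,r)>1$, this assumes S-duality in backgrounds with 't Hooft flux. The solution satisfies this assumption, but we do not know whether the zero-flux conditions alone would suffice.

It would be interesting to find the deformation of (6.4) to $p\neq0$, and to compare the Coulomb branch limit of (5.2) with [7].

## Appendix A. Closing a Puncture

We prove (5.1). By linearity and continuity, we may take $f$ to be the restriction of an invariant Laurent polynomial in $N$ unconstrained variables. We take it homogeneous of degree $b$, with constant coefficients.

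For independent parameters $|\alpha_i|,|\beta_i|<1$ and an invariant Laurent polynomial $F(\xi,m)$, define an integral over the $N$-torus:

$$J[F]=\frac{\Xi^N}{N!\prod_{i,j}\gamma(\alpha_i\beta_j,0)}\sum_{|m|\equiv-d}\oint F(\xi,m)\,\frac{\prod_{i,j}\gamma(\alpha_i/\xi_j,-m_j)\,\gamma(\beta_i\xi_j,m_j)}{\prod_{i\ne j}\gamma(\xi_i/\xi_j,m_i-m_j)}.\tag{A.1}$$

In $(Q_{a,d}f)(z,0)$, write the integration variables as $a\xi$, so that $\prod_j\xi_j=a^{-N}$. Then $a^{-b}(Q_{a,d}f)(z,0)$ is a function of $a^N$. By (2.3)–(2.5), its Fourier coefficient of $a^{Nn}$ is $\gamma(t,0)\,\Xi^{-1}J[F]$, with

$$\alpha_i=t^{1/2}z_i,\qquad\beta_i=t^{1/2}/z_i,\qquad F=\kappa^{N\sum_j\nu(m_j)-\sum_{i<j}\nu(m_i-m_j)}\,(\xi_1\cdots\xi_N)^n\,f .\tag{A.2}$$

**The pinched integral.** Expand (A.1) in both $p$ and $q$, treating the power of $\kappa$ as a constant in each holonomy sector. Consider a point at which:

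- $\alpha_i\beta_{i-1}=1$ for $2\le i\le N$, and no other product $\alpha_i\beta_j$ equals 1;
- the $\alpha_i$ are distinct;
- $|\alpha_1|<1$ and $|\beta_N|<1$.

We claim that each coefficient of the expansion is a rational function of $\alpha,\beta$, regular at such a point, and that there

$$J[F]=\frac{\Xi}{\gamma(\alpha_1\beta_N,0)}\oint F(\alpha_2,\dots,\alpha_N,w;\,0,\dots,0,-d)\ \gamma(\alpha_1/w,d)\,\gamma(\beta_Nw,-d).\tag{A.3}$$

By (2.1), $\gamma(x,m)$ is $(1-x)^{-\delta_{m,0}}$ times an invertible power series in $p,q$ with Laurent polynomial coefficients. Each coefficient of the integrand is therefore a Laurent polynomial divided by

$$\prod_{j:\,m_j=0}\ \prod_i(1-\alpha_i/\xi_j)(1-\beta_i\xi_j).$$

The numerator vanishes at $\xi_j=\xi_k$ whenever $m_j=m_k$.

For $m_j\ne0$, the $\xi_j$ integral takes a constant term. For $m_j=0$, it is the sum of the residues at $0,\alpha_1,\dots,\alpha_N$. The residue at $\alpha_i$ with $i\ge2$ contains one factor $1/(1-\alpha_i\beta_{i-1})$. All other factors are regular at our point.

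No $\alpha_i$ can be used twice, because the numerator would vanish. The prefactor of (A.1) contains $\prod_{i\geq2}(1-\alpha_i\beta_{i-1})$. So every term is regular, and only terms that use all of $\alpha_2,\dots,\alpha_N$ survive.

There are $N!$ equivalent ways to assign these $N-1$ values to the variables. The remaining variable $w$ has holonomy $-d$. Since $(1-x)\gamma(x,0)\to1/\Xi$ as $x\to1$, each residue supplies a factor $1/\Xi$.

The other $w$-independent factors combine to

$$\frac{\prod_{j\ge2}\gamma(\alpha_1/\alpha_j,0)}{\prod_{i}\gamma(\alpha_1\beta_i,0)}=\frac1{\gamma(\alpha_1\beta_N,0)}.$$

Among the $w$-dependent factors, $\gamma(\alpha_j/w,d)\,\gamma(\beta_{j-1}w,-d)$ cancels against the denominator of (A.1) for each $j\ge2$. The remaining residues in $w$, at $0$ and possibly $\alpha_1$, add up to the integral over the unit circle. This proves (A.3).

**Continuation to $X_0$.** We must justify evaluating the $q$-expansion term by term at $z=t^\rho$. Fix a transcendental $t$, so that all but countably many $q$ are generic.

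For generic $q$, (4.7) and (4.8) show that each $\epsilon$-coefficient of $Q_{a,d}f$ is a Laurent polynomial in $z$. Its degree has a bound independent of $q$, because the order of $\phi_\Lambda$ in $\epsilon$ is bounded below by that of the kernel.

The Fourier coefficients in $z$ are holomorphic in $q^{1/2r}$ on the punctured disc, with at most a pole at the origin. The degree bound therefore holds for all $q$, and for every term of the $q$-expansion. Each term is thus a Laurent polynomial of uniformly bounded degree which agrees on the torus with the rational function above. Evaluation at $t^\rho$ consequently commutes with the expansion.

At $z=t^\rho$ we have $\alpha_i\beta_j=t^{1+j-i}$ and $\alpha_1=\beta_N=t^{N/2}$, so (A.3) applies. Moreover $\alpha_2\cdots\alpha_N=1$, and the power of $\kappa$ in (A.2) becomes $\kappa^{\nu(d)}$. Setting $w=a^{-N}$, we see that $\gamma(t,0)\,\Xi^{-1}J[F]$ is the coefficient of $a^{Nn}$ in $a^{-b}S(a,d)f(X_{a,d})$. This holds for every $n$, which proves (5.1).

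## Appendix B. Convergence

Let $B$ be the Banach space of continuous invariant functions of $X$ on the torus. For small $\epsilon$, the integral kernel of $Q_{a,d}$ is continuous in both arguments and meromorphic in $\epsilon$, with at most a pole at $\epsilon=0$.

By (3.2), $\kappa^{-\nu(d)}Q_{a,d}$ has no negative powers of $\epsilon$ on the dense subspace $V_0$. It is therefore a holomorphic family of compact operators on $B$ near $\epsilon=0$.

By (4.5), we can choose $a$ and constants $b_d$ such that

$$\mathbf Q=\sum_db_d\,\kappa^{-\nu(d)}Q_{a,d}$$

has distinct nonzero eigenvalues on the $\Phi^{(0)}_\Lambda$ at $\epsilon=0$. Each of these eigenvalues is isolated, by compactness. Its spectral projection fixes $\Phi_\Lambda^{(0)}$ and annihilates the other basis vectors. By density, the projection has rank one.

Analytic perturbation theory [18, Ch. VII] now gives an eigenvector $\Psi(\epsilon)\in B$, holomorphic near $0$, with $\Psi(0)=\Phi_\Lambda^{(0)}$. Since $\mathbf Q$ is symmetric, the Taylor series of $\Psi$ is orthogonal to every $\Phi_{\Lambda'}$ with $\Lambda'\ne\Lambda$. Hence it equals $s(\epsilon)\Phi_\Lambda$ for a scalar series $s$ with $s(0)=1$.

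By (4.7), the coefficient of $\epsilon^n$ in $\Psi$ is a Laurent polynomial of degree $O(n)$. Its supremum on the torus grows at most exponentially in $n$. The same is then true of its supremum on any fixed compact set, so $\Psi$ converges there for small $\epsilon$. In particular $s=\Psi(X_0)$ converges, and so does $\Phi_\Lambda=\Psi/s$.
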